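\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sma}{Small}

\title{Sharp local and global stability of bridge-addable graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

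\begin{document}
\maketitle

\begin{abstract}
Chapuy and Perarnau proved that if the uniform $n$-vertex graph $G_n$ of a bridge-addable class is connected with probability close to $e^{-1/2}$, then its small components and its pendant trees resemble those of the uniform random forest $F_n$.

We prove the optimal quantitative form of this theorem, together with a global version. Suppose that $G_n$ is $1+\zeta$ times as likely as $F_n$ to be connected. Then the error is $O(\zeta+1/n)$ for the small components and $O(\sqrt{\zeta+1/n})$ for the pendant trees. Moreover, the total variation distance between the labelled graphs $G_n$ and $F_n$ is $O(n\zeta)$. All three orders of magnitude are best possible. In particular, if $\zeta=o(1/n)$, then the class differs from the class of all forests in a vanishing proportion of its elements.
\end{abstract}

\section{Introduction and Main Results}

All graphs are simple, and a \emph{class} is a set of graphs on a common vertex set, by default $[n]=\{1,\dots,n\}$. A class is \emph{bridge-addable} if it is closed under adding an edge between two different components. We write $G_n$ for a uniform element of a non-empty class $\cG$, and $F_n$ for a uniform element of the class $\cF_n$ of all forests on $[n]$.

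R\'enyi~\cite{Renyi} showed that $F_n$ is connected with probability $e^{-1/2}+o(1)$. McDiarmid, Steger and Welsh~\cite{MSW06} conjectured that no bridge-addable class does asymptotically worse. After partial results in~\cite{BBG,Norin,ABMR,KP}, this was settled as follows.

\begin{thmalpha}[Chapuy, Perarnau~\cite{CP15}]
For bridge-addable classes, $\Pr(G_n\text{ is connected})\ge e^{-1/2}-o(1)$.
\end{thmalpha}

This paper is about the classes that nearly attain the bound. We keep the notation of~\cite{CP}. The number of vertices of a graph $G$ is $|G|$, and $\sma(G)$ is the unlabelled graph left after deleting the largest component, with ties broken by the largest label. Let $\cT$ be the set of unlabelled rooted trees. For a vertex $v$ incident with a bridge, delete the bridge at $v$ that cuts the most vertices off $v$. If $v$ now lies in a tree, then this tree, rooted at $v$, is a \emph{pendant tree}. For $S\in\cT$, let $\alpha^G(S)$ be the number of pendant copies of $S$.

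For uniform forests, $\sma(F_n)$ and $\alpha^{F_n}/n$ converge to the probability laws
\[
p_\infty(\mathbf f)=e^{-1/2}\frac{e^{-|\mathbf f|}}{\Aut(\mathbf f)}\quad(\mathbf f\text{ an unlabelled forest}),
\qquad
a_\infty(S)=\frac{e^{-|S|}}{\Aut(S)}\quad(S\in\cT).
\]
Here $\Aut$ counts the automorphisms that preserve all roots and marks. We put
\[
M(G)=\sup_{S\in\cT}\left|\frac{\alpha^G(S)}n-a_\infty(S)\right|.
\]

\begin{thmalpha}[Chapuy, Perarnau~\cite{CP}]\label{thm:CP}
Given $\epsilon,\eta>0$, there is $\zeta>0$ with the following property. If a sequence of bridge-addable classes satisfies $\Pr(G_n\text{ is connected})\le(1+\zeta)e^{-1/2}$, then for large $n$,
\[
|\Pr(\sma(G_n)=\mathbf f)-p_\infty(\mathbf f)|<\epsilon\ \text{ for all }\mathbf f,
\qquad\text{and}\qquad \Pr(M(G_n)\ge\eta)<\epsilon .
\]
\end{thmalpha}

No explicit dependence of $\zeta$ on $\epsilon$ and $\eta$ is given in~\cite{CP}, and we know of none in later work. The conclusion is also purely local. Indeed, \cite{CP} gives classes with connectivity probability $e^{-1/2}+o(1)$ whose global geometry is not that of a forest, and asks which global features survive. We find the optimal dependence in Theorem~\ref{thm:CP}, and the accuracy at which the connectivity probability determines the whole random graph.

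\begin{definition*}
The \emph{excess} of a non-empty class $\cG$ is the number $\zeta$ defined by
\[
\Pr(G_n\text{ is connected})=(1+\zeta)\,\Pr(F_n\text{ is connected}).
\]
\end{definition*}

\begin{thm}[\bf Main result]\label{thm:main}
There are absolute constants $C$ and $n_0$ such that the following holds. Let $n\ge n_0$ and let $\cG$ be a non-empty bridge-addable class on $[n]$ with excess $\zeta$. Then $\zeta\ge0$, and:
\begin{enumerate}
\item[i)] The law of $\sma(G_n)$ is within $C(\zeta+1/n)$ of $p_\infty$ in total variation.
\item[ii)] We have $\E M(G_n)\le C\sqrt{\zeta+1/n}$, and for every $\eta\ge n^{-1/4}$,
\[
\Pr(M(G_n)\ge\eta)\le C\,\frac{\zeta+1/n}{\eta^2}.
\]
\item[iii)] As labelled graphs, $\dtv(G_n,F_n)\le Cn\zeta$.
\end{enumerate}
\end{thm}

We will see that $\Pr(F_n\text{ is connected})=e^{-1/2}+O(1/n)$. The theorem therefore has the following two immediate consequences.

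\begin{cor}[\bf Optimal local stability]\label{cor:local}
There are absolute constants $c,C>0$ such that, for $\epsilon,\eta\in(0,1)$, the conclusion of Theorem~\ref{thm:CP} holds whenever
\[
\Pr(G_n\text{ is connected})\le(1+c\,\epsilon\eta^2)e^{-1/2}\quad\text{and}\quad n\ge C\max(\epsilon^{-1}\eta^{-2},\eta^{-4}).
\]
\end{cor}

\begin{cor}[\bf Global stability]\label{cor:global}
If a sequence of bridge-addable classes $\cG_n$ has excess $o(1/n)$, then $|\cG_n\triangle\cF_n|=o(|\cF_n|)$. Hence every limit in distribution for $F_n$ holds for $G_n$. In particular, the largest component of $G_n$, rescaled by $n^{-1/2}$, converges to the continuum random tree~\cite{Aldous}.
\end{cor}

\begin{rem}\label{rem:sharp}
The dependence on $\zeta$ is best possible in each part of Theorem~\ref{thm:main}. In particular, $\epsilon\eta^2$ is the correct order in Corollary~\ref{cor:local}, and both conclusions of Corollary~\ref{cor:global} can fail for excess $O(1/n)$. The examples are in Appendix~\ref{app}.
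\end{rem}

\begin{rem}
The inequality $\zeta\ge0$ was conjectured for all $n$, see~\cite{BBG10,ABMR}. Here it is a by-product, obtained for $n\ge n_0$. We expect that the restriction $\eta\ge n^{-1/4}$ in ii) can be dropped, but we do not prove this.
\end{rem}

The proof starts from a weighted double counting between trees and two-component forests. This approach is due to Balister, Bollob\'as and Gerke~\cite{BBG} and was refined by Norin~\cite{Norin}. We use explicit weights for which the count is exact. They are products along branches, in the spirit of the growth rules of Luczak and Winkler~\cite{LW} (see also~\cite{CCS}). A small excess then means that the non-removable edges have small total weight, and we exploit this by moving leaves along random paths of low congestion~\cite{Sinclair}. Such paths, which erase one tree while building another, were used for Markov chains on trees in~\cite{Schweinsberg,CS}. From~\cite{CP15,CP} we take the notion of a removable edge and the idea of freezing the other components. We also take from there the observation that lower bounds on all the $\alpha^G(S)$ imply upper bounds.

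\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:setup} introduces the weights. Section~\ref{sec:dismantle} shows how to take a uniform tree apart leaf by leaf, cutting each edge at a rate bounded by its weight. Section~\ref{sec:top} uses this to prove three estimates on graphs with one or two components, one for each part of Theorem~\ref{thm:main}. Section~\ref{sec:all} passes to any number of components and concludes.

\section{First results and set-up for the proof}\label{sec:setup}

In~\ref{sub:quoted} we list the results that we quote. In~\ref{sub:weights} we define the weights, and in~\ref{sub:deficiency} and~\ref{sub:walks} we explain how they will be used.

\subsection{Notation and quoted results}\label{sub:quoted}

The letter $C$ denotes an absolute constant that may change from line to line. We write $\cG^{(k)}$ for the set of graphs in $\cG$ with $k$ components. Let $t_0=1$ and $t_j=e^{-j}j^{j-1}/j!$ for $j\ge1$. Then $t_j$ is decreasing, $t_j=(2\pi)^{-1/2}j^{-3/2}(1+O(1/j))$, $\sum_{j\ge1}t_j=1$ and $\sum_{j\ge1}t_j/j=1/2$. A \emph{uniform rooted tree} is a uniform labelled tree with a uniform root, often viewed up to isomorphism. A tree of law $a_\infty$ has $j$ vertices with probability $t_j$, and it is uniform given its size.

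\begin{itemize}
\item[(F1)] For every non-empty bridge-addable class, $\Pr(G_n\text{ is connected})\ge1/e$ by~\cite{MSW05}, and $\E|\sma(G_n)|<2$ by~\cite[Theorem 2.2]{McD}.
\item[(F2)] There is a Markov chain of rooted trees $L_1\subset L_2\subset\cdots$, adding one leaf at a time, in which $L_j$ is a uniform rooted tree on $j$ vertices. This is due to Luczak and Winkler~\cite{LW}; see~\cite[Theorem 2.1]{LPS} for this form. We call it an \emph{LW chain}. We call its forward and backward transitions \emph{LW growth} and \emph{LW deletion}.
\item[(F3)] The expected height of $L_j$ is $O(\sqrt j)$~\cite{RS}. We fix $H$ such that this height exceeds $H\sqrt j$ with probability at most $1/8$, for all $j$. A tree of law $a_\infty$ is a critical Poisson Galton--Watson tree, so its height exceeds $h$ with probability $O(1/h)$. Two independent uniform vertices of a uniform tree on $[n]$ are at distance $d$ with probability $\frac{d+1}{n}\prod_{i\le d}(1-\frac in)\le\frac{d+1}n$.
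\end{itemize}

\subsection{Weights on the edges of a tree}\label{sub:weights}

Let $W$ be a rooted tree, and let $W_u$ be the subtree formed by a vertex $u$ and its descendants. For a non-root vertex $u$ and an arbitrary vertex $x$, put
\[
\kappa_W(u)=1+\frac2{|W_u|}+\sum_{w\text{ sibling of }u}\frac{2|W_w|}{|W_u|+|W_w|},
\qquad K_W(x)=\prod_u\kappa_W(u).
\]
The product runs over the non-root vertices of the path from the root to $x$, including $x$. If $e$ joins $x$ to its parent, we also write $K_W(e)=K_W(x)$. For $x\in W_u$ we have
\begin{equation}\label{eq:mult}
K_W(x)=K_W(u)K_{W_u}(x)\ge K_{W_u}(x)\ge1 .
\end{equation}
We will often use \emph{monotonicity}: $\kappa_W(u)$ can only increase when $W_u$ shrinks, or when siblings of $u$ are added or their subtrees grow.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[a)] For every rooted tree $W$, we have $\sum_{x\in W}K_W(x)=|W|^2$.
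\item[b)] Let $B$ and $V$ be rooted trees with $y$ and $s$ vertices. For $v\in B$, let $B+_vV$ be obtained by making the root $u$ of $V$ a child of $v$. Then $s\sum_{v\in B}K_{B+_vV}(u)=y(2y+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction. For a), let $\mu_i$ be the sizes of the subtrees at the children of the root. The sum is
\[
1+\sum_i\mu_i^2\Big(1+\frac2{\mu_i}+\sum_{j\ne i}\frac{2\mu_j}{\mu_i+\mu_j}\Big)
=1+\sum_i(\mu_i^2+2\mu_i)+2\sum_{i<j}\mu_i\mu_j=|W|^2 .
\]
For b), let $\lambda_i$ be the corresponding sizes in $B$, and let $\ell=\sum_i\lambda_i=y-1$. Separating the case where $v$ is the root, the left-hand side is
\[
s+2+\sum_i\frac{2s\lambda_i}{\lambda_i+s}
+\sum_i\lambda_i(2\lambda_i+s)\Big(1+\frac2{\lambda_i+s}+\sum_{j\ne i}\frac{2\lambda_j}{\lambda_i+\lambda_j+s}\Big).
\]
The two terms with denominator $\lambda_i+s$ add up to $4\lambda_i$. The two with denominator $\lambda_i+\lambda_j+s$ add up to $4\lambda_i\lambda_j$. The total is $s+2+4\ell+s\ell+2\ell^2=y(2y+s)$.
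\end{proof}

For an unrooted tree $T$ on $n$ vertices, let $(T,r)$ be $T$ rooted at $r$. For an edge $e$ of $T$, define
\[
Z_T(e)=\sum_{r\in T}K_{(T,r)}(e),\qquad
\varphi_T(e)=\frac{Z_T(e)+5n}{2n^3},\qquad
R_n=\frac{(n-1)(n+6)}{2n^2}\le1 .
\]

\begin{lemma}\label{lem:flow}
For every tree $T$ on $n$ vertices, $\sum_{e\in T}\varphi_T(e)=R_n$. For every forest $F$ with two components, $\sum_e\varphi_{F+e}(e)=1$, where $e$ ranges over the pairs joining the two components.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}a), $\sum_eZ_T(e)=n(n^2-1)$, which gives the first identity. Let the components of $F$ have sizes $y$ and $s$. By Lemma~\ref{lem:K}b), the second sum multiplied by $2n^3$ equals
\[
y^2(2y+s)+s^2(2s+y)+5(y+s)ys=2(y+s)^3.\qedhere
\]
\end{proof}

\subsection{Cores and deficiency}\label{sub:deficiency}

The \emph{deficiency} of a bridge-addable class on $n$ vertices is
\[
\Delta=\Delta(\cG)=R_n|\cG^{(1)}|-|\cG^{(2)}|.
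\]
We reduce to forests as in~\cite{BBG}. The \emph{core} of a graph is obtained by deleting all its bridges. Sorting graphs by their core partitions $\cG$ into bridge-addable classes, and $\Delta$ is additive over this partition.

Suppose that all graphs of $\cG$ have the same core. Replace this core in every graph by one chosen spanning forest of it with the same components, whose edges we call \emph{fixed}. This identifies $\cG$ with a bridge-addable class of forests, and it preserves the vertex sets of components. Let $\cA$ be the set of trees in this class. An edge $e$ of $T\in\cA$ is \emph{removable} if $T-e$ is in the class. Fixed edges are never removable. By Lemma~\ref{lem:flow}, the removable edges have total weight $|\cG^{(2)}|$, so
\begin{equation}\label{eq:Delta}
\Delta=\sum_{T\in\cA}\ \sum_{e\text{ not removable}}\varphi_T(e).
\end{equation}
In particular, $\Delta\ge0$ for every bridge-addable class, and $\Delta(\cF_n)=0$.

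\subsection{Densities and walks}\label{sub:walks}

Let $X$ range over isomorphism types of trees, or of tuples of trees, possibly with marks. A measure has \emph{density} $\rho$ if it gives $X$ the mass $\rho(X)e^{-|X|}/\Aut(X)$. A uniform rooted tree on $j$ vertices has density $1/t_j$, a uniform unrooted one has density $j/t_j$, and $a_\infty$ has density $1$. By the orbit--stabiliser theorem, densities obey three rules:
\begin{itemize}
\item the densities of independent parts multiply;
\item choosing a mark at random multiplies the density by the probability of the choice;
\item forgetting a mark sums the density over all its positions.
\end{itemize}
All our random procedures commute with relabelling. So a density $\rho$ on trees on $[n]$ gives each labelled object the mass $\rho\, e^{-n}/n!$. By Stirling's formula,
\begin{equation}\label{eq:convert}
\text{the density }Z_T(e)/\sqrt n\text{ gives the labelled pair }(T,e)\text{ mass at most }C\varphi_T(e)/n^{n-2}.
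\end{equation}

A \emph{step} cuts a leaf off the current tree, and then either reattaches it or \emph{releases} it. The \emph{step density} of a procedure at $(W,x)$ is the density of the expected number of steps in which the current tree is $W$ and the leaf cut is $x$.

A \emph{walk} starts from a uniform tree $T_0$ on $[n]$ and reattaches every leaf that it cuts. Given a class with a single core, the walk \emph{fails} if it cuts a non-removable edge of a tree of $\cA$. If $T_0\in\cA$ and the walk does not fail, then it stays in $\cA$ and cuts no fixed edge. A union bound, with~\eqref{eq:Delta} and~\eqref{eq:convert}, gives the following.

\begin{lemma}\label{lem:fail}
If the step density of a walk is at most $L\,Z_T(e)/\sqrt n$, where $e$ is the edge being cut, then the walk fails with probability at most $CL\Delta/n^{n-2}$.
\end{lemma}

\section{Taking a tree apart}\label{sec:dismantle}

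In~\ref{sub:dismantle} we reduce a rooted tree to its root, with step density controlled by $K$. In~\ref{sub:recycle} we deduce a way to remove a single leaf.

\subsection{Two recursive procedures}\label{sub:dismantle}

\noindent\textsc{Dismantle}$(W)$. As long as $|W|\ge2$, choose a non-root vertex $u$ with probability $K_W(u)/(|W|^2-1)$ and run \textsc{Dissolve}$(W_u)$, releasing every leaf that it releases.

\medskip
\noindent\textsc{Dissolve}$(V)$. As long as $|V|\ge2$, perform the following \emph{round}. Run \textsc{Dismantle} on $V$, and call its current tree $O$. Of the leaves that it releases, release the first, the third, and so on. Use the others to grow an independent LW chain $N$. The root of $N$ is attached to the root of $O$, and \textsc{Dismantle} ignores $N$. At the end of the round, $V$ consists of its root with $N$ attached. When $|V|=1$, cut this vertex from its parent and release it.

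\medskip
A round takes the size of $V$ from $m$ to $\lceil m/2\rceil$, and \textsc{Dismantle} calls itself only on smaller trees. So both procedures terminate. The purpose of $N$ is to create a branching at the root of $V$. This makes the contributions of all the ancestors of a given leaf summable, even when they form a long path.

Let $\rho_m$ and $\beta_m$ be the step densities of \textsc{Dismantle} and \textsc{Dissolve} started from a uniform rooted tree on $m$ vertices. Put $\beta=\sum_{s\ge1}t_s\beta_s$.

\begin{prop}\label{prop:dismantle}
For every $m$, every rooted tree $W$ and every non-root leaf $x$,
\[
\rho_m(W,x)\le C\,\frac{K_W(x)}{\sqrt{|W|}}
\qquad\text{and}\qquad
\sum_uK_W(u)\beta(W_u,x)\le CK_W(x),
\]
where $u$ ranges over $x$ and its non-root ancestors.
\end{prop}

\begin{proof}
Let $\Lambda_l\in[0,\infty]$ be the supremum of $\rho_m(W,x)\sqrt{|W|}/K_W(x)$ over all $m$ and all $(W,x)$ with $|W|\le l$. We set $\Lambda_1=0$.

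\emph{Bounding $\rho_m$ by $\beta$.} By Lemma~\ref{lem:K}b), the tree at the start of each iteration of \textsc{Dismantle} is uniform given its size. Each size occurs at most once. So an iteration that starts from $B+_vV$ and chooses the root $u$ of $V$ has density at most
\[
\frac{K_{B+_vV}(u)}{(m'^2-1)t_{m'}}\le C\,\frac{K_{B+_vV}(u)}{\sqrt{m'}},\qquad m'=|B|+|V|.
\]
This depends on $V$ only through $s=|V|$. To count the steps of the iteration, we replace the density $1/t_s$ of $V$ by $\beta_s$. During the iteration, the current tree $W$ satisfies $|W|\le m'$, and $K_W(u)\ge K_{B+_vV}(u)$ by monotonicity. Summing over $s$ and $u$ gives
\begin{equation}\label{eq:rho}
\rho_m(W,x)\le\frac C{\sqrt{|W|}}\sum_uK_W(u)\beta(W_u,x).
\end{equation}

\emph{Bounding $\beta$ by $\Lambda$.} On a single vertex, $\beta=e$. Now let $|V|\ge2$. Starting from size $s$, a round of size $m\ge2$ occurs only if $m=\lceil s/2^r\rceil$ for some $r\ge0$. The sum of $t_s$ over these $s$ is at most
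\[
C\sum_{r\ge0}2^r\big(2^r(m-1)\big)^{-3/2}\le Ct_m .
\]
The tree at the start of such a round has density at most $e/t_m$. When $|O|=j$ and $|N|=i$, we have $m\in\{j+2i,\,j+2i+1\}$, and $N$ is independent of $O$ with density $1/t_i$. Also $K_O(x)\le K_V(x)$. So the density of $(O,N,x)$ is at most $Ct_{i+j}\Lambda_jK_V(x)/(t_i\sqrt j)$. Therefore
\begin{equation}\label{eq:beta}
\beta(V,x)\le CK_V(x)\sum_N\Lambda_j\,c(i,j),\qquad
c(0,j)=\frac1{j^2},\quad c(i,j)=\frac{\min(i,j)^{3/2}}{j^2}\ \ (i\ge1).
\end{equation}
Here $N$ is either empty or the subtree at a child of the root that does not contain $x$, and $i=|N|$, $j=|V|-i$.

\emph{Summing along the branch.} We claim that, for every $J\ge1$,
\begin{equation}\label{eq:sum}
\sum_{u\ne x}\ \sum_{N:\ j>J}c(i,j)\le C/\sqrt J,
\end{equation}
where the inner sum refers to $V=W_u$. Let $\mu=|W_u|$, and let $\mu'$ be the size of the subtree at the child of $u$ towards $x$. There are three kinds of terms.
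\begin{itemize}
\item The terms with $i=0$ add up to at most $\sum_{\mu>J}\mu^{-2}\le1/J$.
\item If $1\le i\le j$, then $c(i,j)\le3i\mu^{-3/2}$. For a given $u$ these terms add up to at most $3(\mu-\mu')\mu^{-3/2}$. The intervals $(\mu',\mu]$ are disjoint, so the total is at most $3\sum_{l\ge1}\max(l,J)^{-3/2}$.
\item For each $u$ there is at most one term with $i>j$. It equals $j^{-1/2}$, and $\mu'<j<\mu/2$. So these values of $j$ at least double from one to the next along the branch.
\end{itemize}
This proves~\eqref{eq:sum}.

If $|W|\le l$, then every $j$ that occurs is at most $l-1$. Hence \eqref{eq:mult} and~\eqref{eq:rho}--\eqref{eq:sum} give $\Lambda_l\le C(1+\Lambda_{l-1})$, so every $\Lambda_l$ is finite. Splitting the sum at $j=J$, they also give
\[
\Lambda_l\le C\big(1+\Lambda_J+\Lambda_l/\sqrt J\big).
\]
Taking $J$ to be a large constant shows that $\sup_l\Lambda_l<\infty$. This is the first inequality. The second now follows from~\eqref{eq:beta} and~\eqref{eq:sum}.
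\end{proof}

The tree that \textsc{Dismantle} holds when it first reaches size $j\ge2$ is followed by a step. Summing over $x$ with Lemma~\ref{lem:K}a), and noting that the case $j=1$ is trivial, we obtain:
\begin{equation}\label{eq:idle}
\text{when it first has size $j$, the current tree has density at most }Cj^{3/2}.
\end{equation}

\subsection{Removing a single leaf}\label{sub:recycle}

\noindent\textsc{Recycle}$(W)$, for $j=|W|\ge2$. Choose a non-root vertex $u$ with probability $K_W(u)/(j^2-1)$, and write $W=B+_vV$ with $V=W_u$. If $|V|>j/2$, abort. Otherwise run \textsc{Dissolve}$(V)$. Add each leaf that it releases to $B$ by LW growth, ignoring $V$, except for the last leaf $u$, which is released.

\begin{lemma}\label{lem:recycle}
For every $W$, \textsc{Recycle} aborts with probability at most $4/j$. Suppose that $W$ is uniform. Then, given that there is no abortion and given the isomorphism type of $V$, the final tree is a uniform rooted tree on $j-1$ vertices. Moreover, the step density at $(W',x)$ is at most $CK_{W'}(x)/\sqrt j$.
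\end{lemma}

\begin{proof}
By~\eqref{eq:mult} and Lemma~\ref{lem:K}a), $K_W(u)|W_u|^2\le j^2-1$. Subtrees of size more than $j/2$ have distinct sizes. So the probability of aborting is at most $\sum_{l>j/2}l^{-2}\le4/j$. By Lemma~\ref{lem:K}b), $B$ is uniform given $V$, and LW growth keeps it uniform.

Let $s=|V|$. Consider a step with current tree $W'=B'+_vV'$, where $|V'|=s'$. Vertices have only moved out of $V$. So the subtrees along the path to $u$ have not grown, and those of their siblings have not shrunk. Hence $K_W(u)\le K_{W'}(u)$.

Growing $B$ to $B'$ replaces its density $1/t_{j-s}$ by $1/t_{j-s'}$. Allowing $v$ to be any vertex of $B'$ only increases the measure. Thus the density of $(W',u,x)$ is at most
\[
\sum_{s\le j/2}\frac{K_{W'}(u)}{(j^2-1)t_j}\cdot\frac{t_{j-s}}{t_{j-s'}}\cdot t_s\beta_s(V',x)
\le\frac C{\sqrt j}\,K_{W'}(u)\beta(V',x).
\]
Now sum over $u$ using Proposition~\ref{prop:dismantle}.
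\end{proof}

\begin{lemma}\label{lem:LW}
Let $\cK$ be a bridge-addable class of forests on $j\ge2$ vertices. Let $O$ be a uniform tree on these vertices, rooted at a given vertex $r$, and let $e^*$ be the edge cut by an LW deletion. Then
\[
\Pr(O\in\cK,\ O-e^*\notin\cK)\le\frac C{j^2}\,
\E\Big[\one_{O\in\cK}\sum_{e\in O}K_O(e)\Big(\one_{O-e\notin\cK}+\frac1j\Big)\Big].
\]
\end{lemma}

\begin{proof}
By bridge-addability, the left-hand side equals $\Pr(O\in\cK)-\Pr(O-e^*\in\cK)$. The forest $O-e^*$ is uniform among the forests that consist of a tree containing $r$ and one other, isolated vertex. By Lemma~\ref{lem:recycle}, the same is true of the forest left by \textsc{Recycle}$(O)$, given that there is no abortion.

If $O\in\cK$, this last forest is in $\cK$ unless the procedure aborts or cuts a non-removable edge of a tree of $\cK$. By Lemma~\ref{lem:recycle}, these two events have probability at most $4\Pr(O\in\cK)/j$ and $Cj^{-2}\,\E[\one_{O\in\cK}\sum_eK_O(e)\one_{O-e\notin\cK}]$. Since $\sum_eK_O(e)=j^2-1$, the lemma follows.
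\end{proof}

\section{Graphs with one or two components}\label{sec:top}

In this section $\cG$ is a non-empty bridge-addable class on $n$ vertices, with deficiency $\Delta$. We treat small components in~\ref{sub:two}, pendant trees in~\ref{sub:pendant}, and the size of the class in~\ref{sub:global}.

Two of our walks transfer leaves from one tree to another, and the next lemma bounds their step densities. A \emph{splitting} of a tree $T$ is a pair $(O,N)$ of rooted trees that gives $T$ when the two roots are joined. We allow $N$ to be empty, in which case $O$ is any rooting of $T$.

\begin{lemma}\label{lem:split}
Let $\gamma(\emptyset)\le1$. For non-empty $N$, suppose that $\gamma(N)\le\Gamma|N|$, and that $\gamma(N)=0$ if $N$ has height more than $h$. Then for every edge $e$ of $T$,
\[
\sum_{(O,N):\ e\in O}\gamma(N)K_O(e)\le\big(1+\Gamma(h+1)\big)Z_T(e).
\]
\end{lemma}

\begin{proof}
The splittings with $N$ empty contribute at most $Z_T(e)$. For the others, \eqref{eq:mult} gives $|N|K_O(e)\le\sum_{r\in N}K_{(T,r)}(e)$. Given $r$, the root of $N$ lies on the path from $r$ to $e$, within distance $h$ of $r$. So each $r$ is used at most $h+1$ times.
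\end{proof}

\subsection{The small component}\label{sub:two}

Let $U$ be an unlabelled connected graph with $|U|\le n/2$. Let $b(U)$ be the number of pairs formed by a graph of $\cG^{(2)}$ and a component of it isomorphic to $U$, divided by $2$ if $|U|=n/2$. Let $r_n(U)$ be the value of $b(U)/n^{n-2}$ for the class $\cF_n$, so that $\sum_Ur_n(U)=R_n$. For $U$ of any size, put $z(U)=e^{-|U|}/\Aut(U)$ if $U$ is a tree, and $z(U)=0$ otherwise.

\begin{prop}\label{prop:two}
For every $n\ge1$,
\begin{gather}
\sum_U\Big|b(U)-r_n(U)|\cG^{(1)}|\Big|\le C\Delta,\label{eq:two}\\
\sum_U\Big|\#\{G\in\cG^{(2)}:\sma(G)=U\}-z(U)|\cG^{(1)}|\Big|\le C\big(\Delta+|\cG^{(1)}|/n\big).\label{eq:two'}
\end{gather}
\end{prop}

\begin{proof}
We may assume that $n\ge2$ and that there is a single core. Root $T_0$ uniformly, run \textsc{Recycle}, and put the released leaf back by LW growth. By Lemmas~\ref{lem:recycle} and~\ref{lem:fail}, this walk fails with probability at most $C\Delta/n^{n-2}$. Given the type of $V$, with $|V|\le n/2$, the final tree is uniform.

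Let $F$ be $T_0$ minus the edge above $V$. By Lemma~\ref{lem:K}b), each labelled pair $(F,V)$, with $V$ unrooted and $|V|=s=n-y\le n/2$, has probability
\[
q_s=\frac{y^2(2y+s)}{n^{n-1}(n^2-1)}\ge\frac1{4n^{n-2}}.
\]
Suppose that $F$ is in the class and that the walk does not fail. Then the final tree is in $\cA$. Moreover, all edges of $V$ have been cut, so none is fixed, and $V$ is also a component of the original graph. Dividing these probabilities by $q_s$, we obtain
\[
\sum_U\big(b(U)-r_n(U)|\cA|\big)_+\le4n^{n-2}\,\Pr(\text{the walk fails})\le C\Delta .
\]
The same sum without positive parts equals $-\Delta$. This proves~\eqref{eq:two}.

For $|U|=s<n/2$ we have
\[
r_n(U)=z(U)\,\frac{n\,t_{n-s}}{(n-s)\,t_n}=z(U)\big(1+O(s/n)\big),
\]
and $r_n(U)$ is half of this if $s=n/2$. Since $\sum_{|U|=s}z(U)=t_s/s$, it follows that $\sum_U|r_n(U)-z(U)|=O(1/n)$. By~\eqref{eq:two}, at most $C(\Delta+|\cG^{(1)}|/n)$ graphs have two components of equal size. This gives~\eqref{eq:two'}.
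\end{proof}

\subsection{Pendant trees}\label{sub:pendant}

We first record some properties of $\alpha^G$. Each vertex is the root of at most one pendant tree, so $\sum_S\alpha^G(S)\le n$. A side of a bridge that is a tree, and has less than half the vertices of its component, is always a pendant tree.

Pendant trees of equal size are disjoint. Otherwise their complements in the component would be disjoint and of equal size. The bridge at one root in the direction of the other root would then cut off more vertices than the chosen bridge.

It follows that moving a leaf of a connected graph changes each $\alpha^G(S)$ by at most $3$. Indeed, $\alpha^G(S)\le2$ if $|S|\ge n/2$. Otherwise the only copies affected contain the leaf, its old neighbour or its new neighbour.

\begin{prop}\label{prop:pendant}
Let $n$ be large, let $\delta=\Delta/|\cG^{(1)}|+1/n$, and let $G$ be uniform in $\cG^{(1)}$. Then $\E M(G)\le C\sqrt\delta$, and $\Pr(M(G)\ge\eta)\le C\delta/\eta^2$ for all $\eta\ge n^{-1/4}$.
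\end{prop}

\begin{proof}
Both bounds are concave in $\delta$, so we may assume that there is a single core. For $T\in\cA$, we write $\alpha^T$ and $M(T)$ for the statistics of the corresponding graph of $\cG$, and we put $\xi_S(T)=\alpha^T(S)/n-a_\infty(S)$. Let $\E_\cA$ denote the average over $\cA$.

Let $\eta\le1$, let $\theta:\cA\to[0,\eta]$, and let $h\ge1$ with $h^2<n/2$. These will be chosen at the end. Let $\psi_S$ be $\xi_S$ truncated to $[-\theta,\theta]$, and put $w_S=\theta-\psi_S\in[0,2\theta]$. Since $\sum_S\xi_S\le0$,
\begin{equation}\label{eq:test}
M\min(M,\theta)\le\sum_S\xi_S\psi_S\le\sum_Sa_\infty(S)w_S-\sum_S\frac{\alpha^T(S)}n\,w_S .
\end{equation}

\emph{The walk.} Let $(N_i)$ be an LW chain, and let $J$ be independent of it with $\Pr(J=j)=t_j$. Then $N=N_J$ has law $a_\infty$. If $J>h^2$, or if $N$ has height more than $h$, do nothing. By (F3) this has probability at most $C/h$. Otherwise root $T_0$ at a uniform vertex $r$ and perform $J$ LW deletions. Use the deleted leaves to build $N_1,\dots,N_J$, with the root attached to $r$. After $i$ steps, the current tree $T_i$ has a splitting $(O_i,N_i)$, where $O_i$ is uniform and independent of $N_i$.

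To bound the probability of failure at $T_i$, condition on $r$ and on the labelled tree $N_i$. Apply Lemma~\ref{lem:LW} to the class of forests on the vertices of $O_i$ that belong to our class once $N_i$ is attached to $r$. Then sum over $i$. The weight of $N_i$ has density at most $\Pr(J>i)/t_i$, which is at most $Ci$ for $i\ge1$, and it vanishes on trees of height more than $h$. Also $|O_i|\ge n/2$. So Lemma~\ref{lem:split} and~\eqref{eq:convert} give
\begin{equation}\label{eq:pfail}
\Pr(\text{failure})\le\frac{Ch}{n^{n-2}}\sum_{T\in\cA}\sum_e\varphi_T(e)\Big(\one_{e\text{ not removable}}+\frac2n\Big)\le Ch\delta\,\Pr(T_0\in\cA).
\end{equation}

Let $\mathcal E$ be the event that $T_0\in\cA$, the walk is performed, and it does not fail. On $\mathcal E$ we have $T_J\in\cA$, and $N$ is a pendant tree of the corresponding graph. The pair $(O_J,N)$ has density at most $1/t_{n-J}\le1/t_n$, while a uniform tree has density $n/t_n$. Hence
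\[
\E\big[w_N(T_J)\one_{\mathcal E}\mid T_0\in\cA\big]\le\E_\cA\sum_S\frac{\alpha^T(S)}n\,w_S .
\]
On the other hand, $\E[w_N(T_0)\mid T_0\in\cA]=\E_\cA\sum_Sa_\infty(S)w_S$. With~\eqref{eq:test} and~\eqref{eq:pfail}, this gives
\begin{equation}\label{eq:master}
\E_\cA\big[M\min(M,\theta)\big]\le\frac Ch\,\E_\cA\theta+C\eta h\delta+Q,
\end{equation}
where $Q=\E\big[(w_N(T_0)-w_N(T_J))_+\one_{\mathcal E}\mid T_0\in\cA\big]$.

\emph{The expectation.} We may assume $\delta\le1/4$. Take $\theta\equiv\eta=2\sqrt\delta$ and $h=1/\eta$. Then $nQ$ is at most the expected number of pendant copies of $N$ in $T_J$ that were not there in $T_0$.

Apart from $N$ itself, such a copy lies in $O_J-r$ and contains a former neighbour of a deleted vertex. So there are at most $J$ candidates, and given $J$ they are independent of $N$. Each is isomorphic to $N$ with probability at most $e^{-J}/t_J$. Since $Je^{-J}/t_J$ is bounded, $Q\le C/n$. Thus $\E_\cA[M\min(M,\eta)]\le C\eta^2$, which implies $\E_\cA M\le C\eta$.

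\emph{The tail.} Let $q(\eta)=\Pr(M(G)\ge\eta)$, and let $n^{-1/4}/8\le\eta\le1$. Take $\theta=\min((M-\eta/2)_+,\eta/2)$ and $h=A/\eta$, where $A$ is a large constant. On $\mathcal E$, each $w_S$ changes by at most $6J/n$ along the walk. Moreover $w_S(T_0)=0$ unless $M(T_0)\ge\eta/2$. Since $\E[J\one_{J\le h^2}]\le Ch$, we get $Q\le Ch\,q(\eta/2)/n$.

The left-hand side of~\eqref{eq:master} is at least $\frac\eta2\E_\cA\theta$. For large $A$, half of this absorbs the first term on the right. As $\E_\cA\theta\ge\frac\eta2q(\eta)$, we find
\[
q(\eta)\le\frac{C\delta}{\eta^2}+\frac C{n\eta^3}\,q(\eta/2)\le\frac{C\delta}{\eta^2}+Cn^{-1/4}q(\eta/2).
\]
For $\eta\ge n^{-1/4}$, four applications give $q(\eta)\le C\delta/\eta^2+C/n\le C\delta/\eta^2$.
\end{proof}

\subsection{An isoperimetric inequality for labelled trees}\label{sub:global}

\begin{prop}\label{prop:iso}
Let $n$ be large and let $\cG$ have a single core. Put $a=|\cA|/n^{n-2}$ and $\tau=n\Delta/n^{n-2}$. Then $a(1-a)\le C\tau$. If the core has an edge, then $a\le C\tau$.
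\end{prop}

A \emph{$\Gamma$-growth} is a random tree $\cN$ on $[n]$ such that, for each $i$, the set $[i]$ induces a tree whose type, rooted at $1$, has density at most $\Gamma/t_i$. An LW chain, with its vertices numbered in order of appearance, is a $1$-growth $\cL$. For a permutation $\sigma$, let $\cN^\sigma$ be obtained by giving vertex $i$ the label $\sigma(i)$.

\begin{lemma}\label{lem:walk}
There is a random pair $(T_0,\sigma)$, with $T_0$ a uniform tree and $\sigma$ a uniform permutation, that has the following property. For every $\Gamma$-growth $\cN$ independent of $(T_0,\sigma)$, there is a walk from $T_0$ to $\cN^\sigma$ that cuts every edge of $T_0$ and fails with probability at most $C\Gamma\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fail}, it suffices to obtain the step density $C\Gamma\sqrt n\,Z_T(e)$. The walk has two phases. Let $I$ be a uniform integer in $[n/3,n/2]$.

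\emph{First phase.} Root $T_0$ at a uniform vertex, which we call the \emph{hub}. Run \textsc{Dismantle} on it, and call its current tree $A$. Use the first $I$ released leaves to grow a tree $B$, with its root attached to the hub. The tree $B$ follows an independent LW chain conditioned on $L_n$ having height at most $H\sqrt n$.

At size $i\ge1$, the tree $B$ has density at most $2/t_i\le C\sqrt n\,i$. Also $|A|\ge n/2$. By Proposition~\ref{prop:dismantle} and Lemma~\ref{lem:split}, this phase has step density at most $C\sqrt n\,Z_T(e)$.

\emph{Second phase.} Continue to dismantle $A$, and independently dismantle $B$. Switch between them, only just after a release, so that $|B|=\lceil jI/n\rceil$ whenever $|A|+|B|=j$. Both sizes then lie in $[j/3,2j/3]$. Use the released leaves to build $\cN$, with its root attached to the hub, and call the part built so far $N$. When $j=2$, move the root of $B$, and finally the hub, to their places in $\cN$.

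Let $\sigma(i)$ be the $i$th vertex given to $N$. The pair $(T_0,\sigma)$ does not depend on $\cN$, and $\sigma$ is uniform by symmetry. Every vertex is cut as a leaf at some time, so every edge of $T_0$ is cut.

In the very last step, $N$ is $T$ minus the leaf being cut. So this step has density at most $C\Gamma n^{3/2}\le C\Gamma\sqrt n\,Z_T(e)$.

Consider any other step of the second phase, cutting a leaf $x$ with edge $e$. Let $O=A\cup B$, rooted at the hub, and let $j=|O|$ and $i=|N|=n-j$. Each value of $\lceil jI/n\rceil$ has probability at most $C/j$. We use Proposition~\ref{prop:dismantle} for the active tree and~\eqref{eq:idle} for the idle one. By monotonicity and~\eqref{eq:mult}, the density of $(A,B,N,x)$ is at most
\[
\frac Cj\cdot\frac{K_O(x)}{\sqrt j}\cdot j^{3/2}\cdot\frac\Gamma{t_i}\le C\Gamma\max(i,1)^{3/2}K_O(x).
\]
Given $T$ and the splitting $(O,N)$, there are at most three choices for $B$. The splittings with $N$ empty therefore contribute at most $C\Gamma Z_T(e)$.

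For the others, let $X$ be the subtree at the child of the hub towards $x$. Only splittings with $|X|\le2j/3$ occur, and we sum over these alone. Each of them satisfies
\begin{equation}\label{eq:gain}
K_O(x)\ge\tfrac53K_X(x)\qquad\text{and}\qquad K_O(x)\le9Z_T(e)/n .
\end{equation}
For the first inequality, the factor $\kappa_O$ at the root of $X$ is at least $1+2(j-|X|)/j$. For the second, root $T$ at any of the at least $n/3$ vertices $r\notin X$. The root of $X$ loses at most one of its siblings in $O$. Its factor $\kappa$ thus drops by at most $2$ and remains at least $1$, so $K_{(T,r)}(x)\ge K_O(x)/3$.

Now fix a vertex $w$. The splittings with $w\in N$ have distinct hubs on the path from $w$ to $x$, so they form a chain $O_1\supset X_1\supseteq O_2\supset X_2\supseteq\cdots$. By~\eqref{eq:mult} and~\eqref{eq:gain}, the numbers $K_{O_l}(x)$ decrease geometrically and add up to at most $CZ_T(e)/n$. Therefore
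\[
\sum_{(O,N)}|N|^{3/2}K_O(x)\le\sqrt n\sum_w\ \sum_{(O,N):\ w\in N}K_O(x)\le C\sqrt n\,Z_T(e).\qedhere
\]
\end{proof}

The two ends of this walk have independent isomorphism types, but their labels are linked through $\sigma$. To remove this link we compare different growths of the same tree.

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
If there is a fixed edge, the walk of Lemma~\ref{lem:walk} fails whenever $T_0\in\cA$. So $a\le C\tau$ in this case.

In general, put $\Phi(\sigma)=\Pr(T_0\in\cA\mid\sigma)$, so that $\E\Phi=a$. For every $\Gamma$-growth, Lemma~\ref{lem:walk} gives
\begin{equation}\label{eq:onesided}
\E\big[\Phi(\sigma)\one_{\cN^\sigma\notin\cA}\big]\le C\Gamma\tau .
\end{equation}
Let $f(T)$ be the proportion of relabellings of $T$ that lie in $\cA$. Conditioning on $\cN=\cL$ in~\eqref{eq:onesided} gives $\E(a-f(\cL))_+\le C\tau$. Since $\E f(\cL)=a$, also $\E(f(\cL)-a)_+\le C\tau$. By the density bound at $i=n$, every $\Gamma$-growth then satisfies $\E f(\cN)\le a+C\Gamma\tau$. Together with~\eqref{eq:onesided}, this yields
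\begin{equation}\label{eq:twosided}
\E\big|\Phi(\sigma)-\one_{\cN^\sigma\in\cA}\big|\le C\Gamma\tau .
\end{equation}
In particular $\E[\Phi(1-\Phi)]\le C\tau$. As $a(1-a)=\E[\Phi(1-\Phi)]+\Var\Phi$, it remains to prove that $\Var\Phi\le C\tau$.

For a permutation $\pi$, let $\|\pi\|=\E|\Phi(\sigma)-\Phi(\sigma\pi)|$. This is subadditive and invariant under inversion. Suppose that two $\Gamma$-growths and a random $\pi$ are coupled so that $\cN'^{\,\pi}=\cN$. Then $\cN'^{\,\sigma\pi}=\cN^\sigma$, so~\eqref{eq:twosided} gives
\begin{equation}\label{eq:pi}
\E\|\pi\|\le C\Gamma\tau .
\end{equation}
Let $m=\lfloor\varepsilon n\rfloor$, for a small absolute constant $\varepsilon\le1/3$.

\emph{Step 1: some $\pi_0$ with $\pi_0([m])\cap[m]=\emptyset$ has $\|\pi_0\|\le C\tau$.} Take a uniform tree with two independent uniform roots. Running LW deletion from each root gives two $1$-growths of this tree. If their first $m$ vertices meet, then either one of the two initial trees has height more than $H\sqrt m$, or the roots are within distance $2H\sqrt m$. By (F3) this has probability at most $1/2$ when $\varepsilon$ is small. Now apply~\eqref{eq:pi}.

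\emph{Step 2: shuffles.} Call $\pi$ a \emph{$k$-shuffle} if it fixes $[m]$ pointwise and $[n]\setminus[m]$ splits into $k$ sets on each of which $\pi$ is increasing. We show that $\|\pi\|\le C\tau$ for every $3$-shuffle.

Take two independent LW chains $(A_i)$ and $(B_i)$, each conditioned to have height at most $H\sqrt n$ at size $n$, and join their roots. Let $J$ be uniform in $[m/3,2m/3]$. Root $A_J\cup B_{m-J}$ at a uniform vertex $r$ of $A_J$, and number its vertices $m,\dots,1$ by LW deletion. Given a word of length $n-m$ in two letters, add the remaining vertices by advancing the two chains in the order prescribed by the word.

This is a $C$-growth. Indeed, at time $i\ge m$ the two trees and the mark $r$ have joint density at most $Cm^{-1}\cdot n^{3/2}\cdot n^{3/2}\cdot m^{-1}\le Cn$. The tree rooted at $r$ has height at most $2H\sqrt n+1$, and the joining edge has at least $m/3$ vertices below it. There are at most $(3n/m)(2H\sqrt n+1)$ such edges. So the rooted tree has density at most $Cn^{3/2}\le C/t_i$. LW deletion carries this bound to $i<m$.

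Two words with the same letter counts give the same final tree. The two numberings differ by a deterministic $2$-shuffle, and every $2$-shuffle arises in this way. So~\eqref{eq:pi} gives $\|\pi\|\le C\tau$ for all $2$-shuffles. Any three sets can be sorted into consecutive intervals, keeping their internal order, by two $2$-shuffles. Hence every $3$-shuffle is a product of four $2$-shuffles.

\emph{Step 3: $\Phi$ nearly depends only on the first $m$ labels.} Condition on $\sigma(1),\dots,\sigma(m)$. Give the other labels $v$ independent uniform positions $x_v\in[0,1)$, and let $\sigma$ list them in increasing order. Then $\Phi$ becomes a function $\tilde\Phi(x)$ on a torus.

Let $d$ be uniform in $[0,1)$, and let $\omega$ be a vector of independent fair bits. Replacing $x$ by $x+d\omega$ modulo $1$ replaces $\sigma$ by $\sigma\pi$, where $\pi$ is independent of $\sigma$. This $\pi$ is a $3$-shuffle: the three sets are the points that stay, those that move without wrapping round, and those that wrap round. If $c_k$ are the Fourier coefficients of $\tilde\Phi$, Parseval's identity gives
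\[
\E\big|\tilde\Phi(x+d\omega)-\tilde\Phi(x)\big|^2=\sum_k2|c_k|^2\,\Pr(k\cdot\omega\ne0)\ge\sum_{k\ne0}|c_k|^2=\Var\tilde\Phi .
\]
Let $\Psi=\E[\Phi\mid\sigma(1),\dots,\sigma(m)]$. Averaging over the conditioning and using Step 2, we get $\E(\Phi-\Psi)^2\le C\tau$.

\emph{Step 4: conclusion.} By Steps 1 and 3, $\E(\Psi(p)-\Psi(q))^2\le C\tau$ when $(p,q)$ is a uniform pair of disjoint $m$-tuples of labels. Let $p$ and $p'$ be independent uniform $m$-tuples. Since $3m\le n$, we can choose $q$ uniformly among the $m$-tuples disjoint from both. Then $(p,q)$ and $(p',q)$ are uniform disjoint pairs. So $\Var\Psi\le C\tau$, and hence $\Var\Phi\le C\tau$.
\end{proof}

\section{From two components to any number of components}\label{sec:all}

In~\ref{sub:excess} we show that the excess controls the deficiencies obtained by freezing some of the components. In~\ref{sub:proof} we conclude the proof.

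\subsection{Excess and deficiency}\label{sub:excess}

For a non-empty set $Y\subseteq[n]$ and a graph $G'$ on $[n]\setminus Y$, let $\cG[Y,G']$ be the class of graphs on $Y$ whose union with $G'$ is in $\cG$. It is bridge-addable. Put
\[
D_k=\frac1{|\cG|}\sum_{(Y,G')}\frac{|Y|}n\,\Delta(\cG[Y,G'])\ge0,\qquad D=\sum_{k\ge1}\frac{D_k}k,
\]
where the first sum is over the pairs in which $G'$ has $k-1$ components. Note that $D_1=\Delta(\cG)/|\cG|$.

The connected members of these classes correspond to the graphs of $\cG^{(k)}$ with a marked component. Their two-component members correspond to the graphs of $\cG^{(k+1)}$ with a marked pair of components. For a given graph of $\cG^{(k+1)}$, the weights $|Y|/n$ of its pairs add up to $k$.

\begin{lemma}\label{lem:excess}
We have $\Pr(F_n\text{ is connected})=e^{-1/2}+O(1/n)$. For large $n$, we have $0\le D\le2\zeta$.
\end{lemma}

\begin{proof}
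Let $p_k=\Pr(G_n\in\cG^{(k)})$, and let $\chi(G)=\sum_Y(5/2-3/|Y|)$, summed over the components $Y$ of $G$. Since $yR_y=y/2+5/2-3/y$, we have
\[
D_k=\frac{p_k}2+\frac1n\,\E\big[\chi(G_n)\one_{G_n\in\cG^{(k)}}\big]-kp_{k+1}.
\]
The numbers $g_k=\int_0^1(1-t)^{k-1}e^{t/2}\,dt$ satisfy $1/k\le g_k\le2/k$, $g_1=2(e^{1/2}-1)$, and $(k-1)g_{k-1}=1+g_k/2$ for $k\ge2$. Put $\bar\chi(G)=g_k\chi(G)$ when $G$ has $k$ components, so that $|\bar\chi|\le5$. Multiplying by $g_k$ and summing gives
\begin{equation}\label{eq:identity}
e^{1/2}p_1-1=\sum_kg_kD_k-\frac1n\,\E\bar\chi(G_n).
\end{equation}
For $\cF_n$ all the $D_k$ vanish, which proves the first claim.

Let $\mu_k$ be the law of the multiset of component sizes of $G_n$, restricted to multisets with $k$ parts. Define $\mu_k^F$ in the same way for $F_n$. Let $\mathsf S$ be the linear operator that splits a part $y$ into parts $s\le y/2$ and $y-s$ with weight $\frac yn\sum_{|U|=s}r_y(U)$. Its $\ell^1$ norm is at most $1$, because $R_y\le1$.

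Applying~\eqref{eq:two} to every $\cG[Y,G']$ gives
\[
\|k\mu_{k+1}-\mathsf S\mu_k\|_1\le CD_k,\qquad\text{while}\qquad k\mu^F_{k+1}=\mathsf S\mu_k^F .
\]
So the signed measures $\nu_k=\mu_k-(1+\zeta)\mu_k^F$ satisfy $\nu_1=0$ and $k\|\nu_{k+1}\|_1\le\|\nu_k\|_1+CD_k$. Hence $\sum_k\|\nu_k\|_1\le CD$. Their total mass is $-\zeta$, so $|\zeta|\le CD$, and thus $\sum_k\|\mu_k-\mu^F_k\|_1\le CD$.

The function $\bar\chi$ depends only on the component sizes, so $|\E\bar\chi(G_n)-\E\bar\chi(F_n)|\le CD$. Subtracting~\eqref{eq:identity} for $\cF_n$ from~\eqref{eq:identity} for $\cG$, we get
\[
\zeta\,e^{1/2}\,\Pr(F_n\text{ is connected})\ge(1-C/n)D.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

Lemma~\ref{lem:excess} gives $\zeta\ge0$. With (F1), it also gives
\begin{equation}\label{eq:top}
\Delta(\cG)\le2\zeta|\cG|\le2e\,\zeta\,|\cG^{(1)}| .
\end{equation}

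\noindent{\bf Proof of i).} Let $P$ be the law of $\sma(G_n)$. For an unlabelled graph $\mathbf f$ and a connected $U$, let $m(\mathbf f,U)$ be the multiplicity of $U$ as a component of the disjoint union $\mathbf f+U$. Put
\[
\epsilon_k=\sum_{\mathbf f,U}\big|m(\mathbf f,U)P(\mathbf f+U)-z(U)P(\mathbf f)\big|,
\]
where $\mathbf f$ ranges over the graphs with $k-1$ components.

If $|Y|>2n/3$ and $Y$ is split into at most two components, then the largest component of the whole graph lies in $Y$. So~\eqref{eq:two'}, applied to the classes $\cG[Y,G']$, bounds the terms with $|\mathbf f|<n/3$ by $C(D_k+p_k/n)$ in total. The remaining terms contribute at most $2\Pr(|\sma(G_n)|\ge n/3)$ to $\sum_k\epsilon_k/k$. By (F1) and Lemma~\ref{lem:excess},
\[
\sum_k\epsilon_k/k\le C(\zeta+1/n).
\]

Let $d_k$ be the sum of $|P(\mathbf f)-e^{1/2}p_1\,p_\infty(\mathbf f)|$ over the $\mathbf f$ with $k$ components. We have $m(\mathbf f,U)p_\infty(\mathbf f+U)=z(U)p_\infty(\mathbf f)$ and $\sum_Uz(U)=1/2$. Therefore $d_0=0$ and $kd_k\le\epsilon_k+d_{k-1}/2$. Hence $\sum_kd_k\le2\sum_k\epsilon_k/k$. Since $|e^{1/2}p_1-1|\le C(\zeta+1/n)$, this proves i).

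\medskip
\noindent{\bf Proof of ii).} Let $G\in\cG^{(k+1)}$ with $s=|\sma(G)|<n/2$. Join each small component to the largest one by an edge. This can be done in at least $(n/2)^k$ ways, and it gives a graph $G^+\in\cG^{(1)}$.

For every $S$ we have $|\alpha^G(S)-\alpha^{G^+}(S)|\le2s+4$. Indeed, both numbers are at most $4$ if $|S|\ge n/4$. Otherwise only the copies that meet a small component or a new edge are affected.

A connected graph arises as $G^+$ from at most $n^k/k!$ graphs of $\cG^{(k+1)}$. Choose the new edges uniformly. Then, on the event $|\sma(G_n)|<n/2$, the graph $G_n^+$ takes each value with probability at most
\[
\frac1{|\cG|}\sum_{k\ge0}\frac{2^k}{k!}\le\frac{e^2}{|\cG^{(1)}|}.
\]
Let $G$ now be uniform in $\cG^{(1)}$. By (F1) and Markov's inequality, for $\eta\le1$,
\[
\E M(G_n)\le e^2\,\E M(G)+\frac Cn,\qquad
\Pr(M(G_n)\ge\eta)\le e^2\,\Pr\big(M(G)\ge\eta/2\big)+\frac C{n\eta}.
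\]
Proposition~\ref{prop:pendant} and~\eqref{eq:top} now give ii). For the tail bound, note that the proof of Proposition~\ref{prop:pendant} applies with $n^{-1/4}/2$ in place of $n^{-1/4}$, changing only the constants.

\medskip
\noindent{\bf Proof of iii).} We may assume that $n\zeta$ is smaller than a small constant. Apply Proposition~\ref{prop:iso} and (F1) to each core that has an edge, and sum. With~\eqref{eq:top}, this gives
\[
|\cG\setminus\cF_n|\le Cn\Delta(\cG)\le Cn\zeta|\cG| .
\]
So the set $\cA$ of trees in $\cG$ has at least $(1/e-Cn\zeta)|\cG|\ge|\cG|/3$ elements. Proposition~\ref{prop:iso}, applied to $\cG\cap\cF_n$, now gives
\[
1-\frac{|\cA|}{n^{n-2}}\le\frac{Cn\Delta(\cG)}{|\cA|}\le Cn\zeta .
\]
Hence $|\cG|\ge|\cA|/p_1\ge(1-Cn\zeta)|\cF_n|$. Finally,
\[
\dtv(G_n,F_n)=1-\frac{|\cG\cap\cF_n|}{\max(|\cG|,|\cF_n|)}\le Cn\zeta .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

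\appendix
\section{The examples of Remark~\ref{rem:sharp}}\label{app}

The examples are variants of those in~\cite{CP}. Let $Q$ be a connected graph on $k\le n/4$ of the vertices, and let $\cK(Q)$ be the smallest bridge-addable class on $[n]$ that contains $Q$ with all other vertices isolated. It has $kn^{n-k-1}$ connected members. Put $c_m=km^{m-k-1}/(m-k)!$. For $m\ge n/2$,
\[
\frac{c_{m-1}}{c_m}=\Big(1-\frac km\Big)\Big(1-\frac1m\Big)^{m-k-2}\ge\Big(1-\frac km\Big)e^{-1+k/m}\ge\frac1e\Big(1-\frac{4k^2}{n^2}\Big).
\]
We also have $\sum_j|\cF_j|e^{-j}/j!=\sum_jj|\cF_j|e^{-j}/j!=e^{1/2}$. Sorting graphs by the number $j$ of vertices outside the component of $Q$, we get
\[
\frac{|\cK(Q)|}{|\cK(Q)^{(1)}|}\ge\sum_{j\le n/2}\frac{c_{n-j}}{c_n}\,\frac{|\cF_j|}{j!}\ge e^{1/2}\Big(1-\frac2n-\frac{4k^2}{n^2}\Big).
\]
So $\cK(Q)$ has excess $O(1/n+k^2/n^2)$. The excess of a disjoint union of classes is the weighted average of their excesses.

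\medskip
\noindent\emph{Small components.} The event that $\sma(G_n)$ is empty shows that the distance in i) is always at least $\zeta/e-O(1/n)$. For $\cF_n$ we have $p_2/p_1=R_n=\frac12+\frac5{2n}-\frac3{n^2}$, whereas the corresponding ratio for $p_\infty$ is $\frac12$. So the term $1/n$ is also needed.

\medskip
\noindent\emph{Pendant trees.} Fix small $\epsilon,\eta>0$. Let $Q$ consist of a bridgeless connected graph on $\lceil n^{2/3}\rceil$ vertices, with $\lfloor4\eta n\rfloor$ pendant edges at one vertex. The connected members of $\cK(Q)$ are encoded by Pr\"ufer sequences in $[n]^{n-k-1}\times V(Q)$. Outside the bridgeless part, the leaves are the symbols that do not appear. So with high probability the proportion of leaves is $e^{-1+4\eta}+o(1)>e^{-1}+\eta$. Since the excess is $O(\eta^2)$, the square root in ii) is needed.

Each of these classes has $o(|\cF_n|)$ elements. There are $2^{\Omega(n^{4/3})}$ choices for the bridgeless graph, and they give disjoint classes. Add enough of them to $\cF_n$ that they form a proportion $3\epsilon+o(1)$ of the union. The union has excess $O(\epsilon\eta^2)$, and by (F1) it has $\Pr(M(G_n)\ge\eta)>\epsilon$ for large $n$.

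\medskip
\noindent\emph{Total variation.} If $Q$ is a triangle, then $\cK(Q)$ has $\Theta(n^{-2}|\cF_n|)$ elements and excess $O(1/n)$. For $n^{-2}\le x\le1$, add to $\cF_n$ the classes of $\lceil xn^2\rceil$ different triangles. The union has excess $O(x/n)$, and $\dtv(G_n,F_n)=\Theta(x)$.

Finally, let $Q$ be a path on $\lceil\sqrt n\,\rceil$ vertices. Then $\cK(Q)$ has excess $O(1/n)$, and with high probability its largest component has diameter at least $\sqrt n-1$. The scaling limit of $F_n$ has diameter less than $1/2$ with positive probability, so the two random graphs do not have the same limit.

\end{document}
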